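# Learning in Games with Bandit Feedback: The Optimal Regret Exponent Is 1/3

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast players can learn in a general repeated game when each sees only her own realized payoff. We give uncoupled dynamics under which, in every game with $n$ players and $d$ actions each, all players have regret $\mathrm{poly}(n,d)\cdot\tilde O(T^{1/3})$ with high probability. The players do not communicate, and they share only a random schedule that is independent of the game. Their play approaches coarse correlated equilibrium at rate $\tilde O(T^{-2/3})$, improving on the rate $T^{-1/2}$ given by adversarial bandit algorithms. In smooth games the same rate holds for the exact price of anarchy bound.

The exponent cannot be improved. With $O(\log T)$ players and two actions each, even a central controller who sees all realized payoffs incurs regret $\Omega(T^{1/3}/\log^2T)$. In particular, the constant regret attainable with expected payoff vectors has no counterpart under bandit feedback.

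## 1 Introduction

When all players of a repeated game have small regret, the empirical distribution of their play is close to a coarse correlated equilibrium. In smooth games [Rou15], their average social cost also nearly meets the price of anarchy bound. In both statements the error is governed by regret divided by the number of rounds $T$. Against an adversary, regret of order $\sqrt T$ is optimal, but players who follow a common learning rule can do much better. A line of work including [RS13, SALS15, DFG21] has recently reached regret independent of $T$ in all finite games [LFO26, ALM26, SP26].

These results give each player the expected payoff of every action against the mixed strategies of the others. Foster, Li, Lykouris, Sridharan and Tardos [FLL+16] argued that this is unrealistic, and studied feedback generated by the actions actually played. Their most restrictive model is *bandit feedback*, in which a player sees only her own payoff. They obtained a fast rate for social cost by weakening the approximation factor, but no faster rate for regret or for convergence to equilibrium. To our knowledge, the best regret bound for general games in this model is still the adversarial bound $\tilde O(\sqrt{dT})$ [ACFS02]. The faster bandit rates for zero-sum games in [RS13, WL18] use payoffs averaged over the opponent's mixed strategy.

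We settle the exponent of $T$ among bounds that are polynomial in $n$ and $d$.

- Uncoupled players with bandit feedback can all achieve regret $O((nd)^{10/3}T^{1/3}\log^{7/3}T)$ with high probability (Theorem 1).
- No algorithm, even a centralized one, achieves expected regret $\mathrm{poly}(n,d)\,T^{\alpha}$ for any $\alpha<1/3$ (Theorem 2).
- The upper bound gives the exact price of anarchy at rate $\tilde O(T^{-2/3})$. It can also be combined with sublinear regret against arbitrary opponents (Corollaries 1 and 2).

The exponent comes from a trade-off. Suppose the players visit $K$ distinct action profiles. In some games they cannot find an equilibrium to accuracy much better than $1/K$, which costs regret about $T/K$. On the other hand, most visited profiles have neighbors that are never played. The unseen payoffs at those neighbors add fluctuations of order $\sqrt K$ to the regret. The two costs balance at $K=T^{2/3}$.

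Section 3 gives the dynamics. They hold each pure profile for about $T^{1/3}$ rounds and explore briefly in between. The analysis exhibits an explicit measure on the players' internal states that the dynamics almost preserve. States with large regret have exponentially small measure, so they are unlikely to be reached. Section 4 gives the lower bound.

Several ingredients have precedents. Revising a pure action according to accumulated regret goes back to [HM00], and the underlying cancellation to [HS89]. Balancing a deterministic drift by random switches is the principle of the zig-zag sampler [BFR19], and volume preservation was used to study learning dynamics in [MPP18]. We use Metropolis steps in the form of [Tie98], and inverse-square weights as in [AB10]. Our forfeits play a role similar to the increasing learning rates of [LLWZ20]. The lower bound builds on the use of hypercube flows and isoperimetry by Hart and Nisan [HN18].

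The results have limits. The upper bound uses a shared random schedule, and we do not know whether this can be removed. We have not optimized the polynomial in $n$ and $d$. The lower bound needs $n=\Omega(\log T)$, so it does not exclude faster rates with constants exponential in $n$. Finally, payoffs are deterministic functions of the profile, as in [FLL+16]. With independent observation noise, even a single player has worst-case regret $\Omega(\sqrt T)$ [ACFS02].

## 2 Repeated Games and Learning Dynamics

There are $n\ge2$ players, each with action set $[d]$, where $d\ge 2$. Player $i$ has a cost function $\mathrm{cost}_i:[d]^n\to[0,1]$ and payoff $u_i=1-\mathrm{cost}_i$. In round $t\le T$ the players choose a profile $s^t$, and player $i$ observes only $u_i(s^t)$. Define

$$r_{ib}(s)=u_i(b,s_{-i})-u_i(s),\qquad \mathrm{Reg}_i(t)=\max_{b\in[d]}\sum_{t'\le t}r_{ib}(s^{t'}).$$

This is the regret of the realized play. The empirical distribution of $s^1,\dots,s^T$ is an *$\epsilon$-coarse correlated equilibrium* exactly when $\max_i\mathrm{Reg}_i(T)\le\epsilon T$.

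**Learning Dynamics.** The upper bound uses the first of the following models. The lower bound holds in the second, which contains the first.

**Definition 1.** In *uncoupled dynamics with a public schedule*, player $i$ knows $n,d,T$ and her index. She chooses actions using private randomness, her own past actions and payoffs, and a public random sequence that is independent of the game. A *centralized algorithm* chooses the whole profile $s^t$, possibly at random, knowing all past profiles and all players' realized payoffs.

**Smooth Games.** Let $\mathrm{SC}(s)=\sum_i\mathrm{cost}_i(s)$ and $\mathrm{OPT}=\min_s\mathrm{SC}(s)$.

**Definition 2** ([Rou15]). For $\mu<1$, a game is *$(\lambda,\mu)$-smooth* if $\sum_i\mathrm{cost}_i(s_i^*,s_{-i})\le\lambda\,\mathrm{SC}(s^*)+\mu\,\mathrm{SC}(s)$ for all $s,s^*$.

Summing this over rounds, with $s^*$ optimal, gives

$$\frac1T\sum_t\mathrm{SC}(s^t)\le\frac{\lambda}{1-\mu}\mathrm{OPT}+\frac{\sum_i\mathrm{Reg}_i(T)}{(1-\mu)T}.\tag{1}$$

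## 3 Learning in Games with Bandit Feedback

**Parameters and Weights.** Put $D=nd$, $\ell=\lceil\ln T\rceil$, $C=1000$, and

$$B=C(D^4\ell T)^{1/3},\quad K=\lceil4T/B\rceil,\quad \tau_{\max}=4\ell B,\quad H=C\tau_{\max}\sqrt{K\ell},\quad\theta=\frac1{3DB},\quad w=9n.$$

Play proceeds in epochs of about $B$ rounds. We assume $T\ge CD^2\ell^2B$, since otherwise the bound we prove follows from $\mathrm{Reg}_i\le T$.

For $L>0$ define

$$\psi_L(y)=\begin{cases}1&y\ge-L,\\L^2/y^2&y<-L,\end{cases}\qquad\Lambda_L(y)=\int_{-\infty}^y\psi_L=\begin{cases}y+2L&y\ge-L,\\L^2/|y|&y<-L.\end{cases}$$

For $v\ge0$ let $y\oplus_Lv=\Lambda_L^{-1}(\Lambda_L(y)+v)$. This is approximately the importance-weighted update $y+v/\psi_L(y)$. Abbreviate $\psi=\psi_B$, $\Lambda=\Lambda_B$ and $q=\psi_H$, and note that $\psi\le q$. For $R\in\mathbb R^d$ and $a\in[d]$, set

$$x_a(R)=\frac{\psi(R_a)}{\sum_b\psi(R_b)},\qquad p(R,a)=\psi(R_a)\exp\Big(-\theta\sum_b\Lambda(R_b)\Big).$$

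Player $i$ keeps a *base action* $s_i$. For each action $b$ she keeps an *account* $R_{ib}$ and a *scale* $N_{ib}$. Initially the base action is arbitrary, the accounts are independent and uniform on $[0,1]$, and all scales equal $N_0=2\tau_{\max}$.

**Sweeps.** A *sweep* consists of $D$ rounds indexed by pairs $(j,c)$. Beforehand, each player $j$ privately *marks* each action $c$, independently with probability $q(R_{jc})$. In round $(j,c)$, player $j$ plays $c$ if it is marked. In every other case, players use their base actions.

Player $j$ thereby learns $u_j(c,s_{-j})$ for each marked $c$ and for $c=s_j$. Let

$$V_j(c)=\sum_{t\text{ in the sweep}}u_j(c,s^t_{-j})\in[0,D].$$

The vector $V_j$ depends only on the *other* players' base actions and marks. Player $j$ knows the entry $V_j(s_j)$, because her own $d$ rounds each contribute $u_j(s)$ and she plays $s_j$ in the rest.

**Algorithm 1 (one epoch).** The schedule independently draws a uniform player $j$, a uniform move from {revise, estimate, shift}, and a duration $\tau=\min\{\tau',\tau_{\max}\}$, where $\tau'$ is exponential with mean $B$. It also draws $G=\lfloor\tau+U\rfloor$, with $U$ uniform on $[0,1]$. In steps 2 and 4 only player $j$ acts. There $R$ denotes her account vector and $a$ her base action at the start of the epoch.

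1. Perform a sweep.
2. *Revise:* draw $c$ uniformly. If $c$ was marked, set $s_j\leftarrow c$ with probability $u_j(c,s_{-j})\,\psi(R_c)/q(R_c)$.
   *Estimate or shift:* draw $c\sim x(R)$ and set $s_j\leftarrow c$.
3. Perform a sweep.
4. For an estimate or shift, let $V=V_j(a)$ from step 1 and $V'=V_j(c)$ from step 3.
   *Estimate:* let $v=wV'$ and $A=\sum_{b\ne c}\big(\Lambda(R_b)-\Lambda(R_b-v)\big)$. Set $R_c\leftarrow R_c\oplus_BA$, and $R_b\leftarrow R_b-v$ for $b\ne c$.
   *Shift:* let $R'=R+w(V'-V)\mathbf 1$. Set $R\leftarrow R'$ with probability $\min\big\{1,\frac{p(R',a)x_c(R')}{p(R,a)x_c(R)}\big\}$. Otherwise *reject* and restore $s_j\leftarrow a$.
5. Perform a sweep, then *hold* the base profile $s$ for $G$ rounds. Every player $i$ then updates each account with $b\ne s_i$. If $b$ was marked in this sweep, she first sets $R_{ib}\leftarrow R_{ib}\oplus_H\tau u_i(b,s_{-i})$. In either case she subtracts $\tau u_i(s)$ from $R_{ib}$.
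6. Each account with $R_{ib}<-4N_{ib}$ pays a *forfeit*: $R_{ib}\leftarrow R_{ib}+N_{ib}$, and then $N_{ib}\leftarrow2N_{ib}$.

For an account above $-H$, step 5 adds exactly $\tau r_{ib}(s)$. Revisions offset this drift. The sweeps occupy order $T^{2/3}$ rounds, too many to ignore, so estimates and shifts enter their regret into the accounts. Marking reduces the exploration of very poor actions, and forfeits absorb the estimation errors.

The analysis consists of two propositions, proved in Appendix A.

**Proposition 1.** *With probability at least $1-T^{-2}$, all accounts are at most $O(D^2\ell^2B)$ at the end of each of the first $K$ epochs.*

**Proposition 2.** *With probability at least $1-T^{-2}$, at the end of each of the first $K$ epochs and for all $i,b$, the sum of $r_{ib}(s^t)$ over all rounds so far is at most $R_{ib}+O(\ell^2B)$.*

**Main Result for Bandit Feedback.**

**Theorem 1.** *In every game, if all players follow Algorithm 1, then with probability at least $1-1/T$,*

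$$\max_i\max_{t\le T}\mathrm{Reg}_i(t)\le\rho:=O\big((nd)^{10/3}\,T^{1/3}\log^{7/3}T\big).$$

**Corollary 1.** *With the same probability, the empirical distribution of play is a $(\rho/T)$-coarse correlated equilibrium. If the game is $(\lambda,\mu)$-smooth, the average social cost is at most $\frac{\lambda}{1-\mu}\mathrm{OPT}+\frac{n\rho}{(1-\mu)T}$.*

**Corollary 2.** *A modification of Algorithm 1 has regret $O(\rho)$ when all players use it. It also gives any player who uses it regret $O(\rho+d\,T^{5/6}\log T)$ against arbitrary opponents. Each guarantee holds with probability $1-O(1/T)$.*

**Comparison with Foster et al. [FLL+16].** Their bandit result bounds the expected average cost by $\frac{\lambda}{1-\mu-\epsilon}\mathrm{OPT}+O\big(\frac{nd\log T}{(1-\mu-\epsilon)\epsilon T}\big)$. It needs no schedule, and it is the better bound if a fixed $\epsilon$ is acceptable. Measured against the exact factor $\lambda/(1-\mu)$, however, the best choice of $\epsilon$ gives only $\tilde O(T^{-1/2})$ when $\mathrm{OPT}>0$. The table omits logarithms and polynomial factors in $n,d$.

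| | Feedback | Rate to equilibrium | Rate to exact price of anarchy |
|---|---|---|---|
| [LFO26, ALM26, SP26] | expected payoff vector | $T^{-1}$ | $T^{-1}$ |
| [ACFS02, FLL+16] | bandit | $T^{-1/2}$ | $T^{-1/2}$ |
| Theorem 1 | bandit, public schedule | $T^{-2/3}$ (optimal) | $T^{-2/3}$ |

## 4 A Matching Lower Bound

We construct a random game with two groups of players. The first group punishes an algorithm that plays few distinct profiles, and the second punishes one that plays many. Notation in this section and Appendix B is independent of Section 3. Let $T$ be large, and choose integers with

$$\frac{T^{2/3}}{\log_2^3T}\le2^m<\frac{2T^{2/3}}{\log_2^3T},\qquad k=\lceil5\log_2T\rceil,\qquad Q=\Big\lfloor\frac{2^m}{100(m+1)}\Big\rfloor.$$

**A Hidden Sink.** The first group has $m$ players, whose profile is a vertex $\omega\in\{0,1\}^m$. Write $\omega^j$ for $\omega$ with bit $j$ flipped. A *flow* is an antisymmetric function $F$ on directed edges of the cube, and $\operatorname{div}F(\omega)=\sum_jF(\omega,\omega^j)$.

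Let $P(v,v')$ be the path from $v$ to $v'$ that corrects bits from left to right, viewed also as a unit flow. For each two-dimensional face $f$, let $\partial f$ be a unit circulation around it. Draw a uniform vertex $z$ and independent variables $\xi_f$ with density proportional to $\exp(-|\xi|/(8m^2))$. Set

$$F=F_z+\sum_f\xi_f\,\partial f,\qquad F_z=2^{-m}\sum_vP(v,z).$$

Then $\operatorname{div}F(\omega)=2^{-m}-\mathbf 1\{\omega=z\}$. With probability at least $1-m^22^me^{-2m}$, all $|\xi_f|\le16m^3$. In that case $|F|\le M:=16m^4$ on every edge.

Player $j$ receives $\frac12-\frac{F(\omega,\omega^j)}{2M}$, clipped to $[0,1]$. When $|F|\le M$,

$$\sum_{j\le m}\sum_b r_{jb}(\omega)=\frac{2^{-m}-\mathbf 1\{\omega=z\}}{M}.\tag{2}$$

**Lemma 1.** *For any centralized algorithm, the probability that $z$ is among the first $Q$ distinct vertices played is at most $0.11$.*

**Hidden Stakes.** The second group consists of $k$ pairs. A *cell* of a pair is a choice of actions for all players outside that pair. Every cell has two independent uniform signs, a stake $\zeta$ and an offset $\chi$. If the pair plays $(\alpha,\beta)\in\{\pm1\}^2$ in this cell, its members receive

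$$\tfrac12+\tfrac14(\zeta\alpha\beta+\chi)\qquad\text{and}\qquad\tfrac12-\tfrac14(\zeta\alpha\beta+\chi).$$

Their regrets are $\frac14\big(|\sum_t\zeta_t\beta_t|-\sum_t\zeta_t\alpha_t\beta_t\big)$ and $\frac14\big(|\sum_t\zeta_t\alpha_t|+\sum_t\zeta_t\alpha_t\beta_t\big)$. Adding them shows that

$$\max_i\mathrm{Reg}_i(T)\ge\tfrac18\Big|\sum_t\zeta_t\beta_t\Big|\ge0.\tag{3}$$

Call a cell *ambiguous* if exactly one of its four profiles is ever played and the pair's payoffs there equal $1/2$. Let $\mathcal A$ be the event that some pair has at least $Q/6$ ambiguous cells.

**Lemma 2.** *The probability that at least $Q$ distinct profiles are played and $\mathcal A$ fails is $o(1)$. Moreover, $\mathbb E[\mathbf 1_{\mathcal A}\max_i\mathrm{Reg}_i(T)]=\Omega(\sqrt Q\,\Pr[\mathcal A])$.*

**Theorem 2.** *Let $T$ be sufficiently large and $n\ge11\log_2T$. For every centralized algorithm there is an $n$-player game with two actions per player in which*

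$$\mathbb E\big[\max_i\mathrm{Reg}_i(T)\big]=\Omega\big(T^{1/3}/\log^2T\big).$$

*Proof.* The construction has $m+2k\le11\log_2T$ players. Give any further players constant payoffs and ignore their actions.

Let $\mathcal B$ be the event that $|F|\le M$ and $z$ is never played. On $\mathcal B$, equation (2) gives

$$\max_i\mathrm{Reg}_i(T)\ge\frac{T}{2m\,2^mM}=\Omega(T^{1/3}/\log^2T).$$

The algorithm plays either fewer than $Q$ distinct vertices or at least $Q$ distinct profiles. Lemmas 1 and 2 therefore give $\Pr[\mathcal A\cup\mathcal B]\ge0.89-o(1)$, so one of the two events has probability at least $0.4$. We have $\sqrt Q=\Omega(T^{1/3}/\log^2T)$, and the maximum regret is nonnegative by (3). Hence the bound holds on average over the random game, and so for some fixed game. ∎

# APPENDIX

## A Supplementary Material for Section 3

### A.1 Preliminaries

Let $W=wD$. The standing assumption gives $4CD^2\ell^2\le K\le5T/B\le T$, and

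$$B\ge CD^2\sqrt{K\ell},\qquad dW=9D^2\le B,\qquad\frac{dW^2}{B^2}\le\frac{81}{C^2K\ell},\qquad\frac{\tau_{\max}^2}{H^2}=\frac1{C^2K\ell}.\tag{4}$$

Also $B/2\le\mathbb E\tau\le B$ and $\mathbb E\tau^2\le2B^2$.

**Weights.** Almost everywhere $0\le\psi_L'\le2\psi_L/L$. Hence $\Lambda_L$ is convex, both $\psi_L$ and $\ln\psi_L$ are $(2/L)$-Lipschitz, and

$$|\psi_L(y)-\psi_L(y')|\le\tfrac2L\,|\Lambda_L(y)-\Lambda_L(y')|.\tag{5}$$

We always have $y\oplus_Lv\le\max\{y,0\}+v$, and $y\oplus_Lv=y+v$ when $y\ge-L$. If $y\ge-N'$ with $N'\ge L$, then

$$v-\frac{v^2N'}{L^2}\le\psi_L(y)\big((y\oplus_Lv)-y\big)\le v.\tag{6}$$

The upper bound follows from convexity. For the lower bound we may assume $y<-L$. Since $\psi_L(z)\le L^2/z^2$ for $z<0$, we have $y\oplus_Lv\ge y/(1+v|y|/L^2)$, which implies the claim.

**Ranges.** In one epoch an account falls by at most $W+\tau_{\max}\le N_0$, and its positive part rises by at most $dW+\tau_{\max}\le N_0$. By induction, $R_{ib}\ge-4N_{ib}$ at the start of each epoch and $R_{ib}\ge-5N_{ib}$ throughout. During the first $K$ epochs, $|R_{ib}|\le1+KN_0\le T^2$ and $N_{ib}\le KN_0$. Each scale thus takes at most $1+\log_2K$ values.

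**Concentration.** We use three standard facts about adapted sequences $X_k$ of length $O(K)$. Here $\mathbb E_k$ is expectation given the past, and "with high probability" means with probability $1-O(T^{-5})$.

- **(C1)** If $|X_k|\le M$, then with high probability all partial sums of $X_k-\mathbb E_kX_k$ are $O(M\sqrt{K\ell})$ in absolute value. This is Azuma's maximal inequality.
- **(C2)** If $0\le X_k\le M$ and $\mathbb E_kX_k\le\bar x$, then with high probability $\sum X_k=O(K\bar x+M\ell)$. This follows from $\mathbb E_ke^{X_k/M}\le e^{2\bar x/M}$.
- **(C3)** If $X_k\ge0$ and $\sum\mathbb E_kX_k^2\le\sigma^2$, then for any $\eta,y>0$, the probability that some partial sum of $X_k-\mathbb E_kX_k$ is below $-y$ is at most $e^{-\eta y+\eta^2\sigma^2/2}$. This follows from $e^{-x}\le1-x+x^2/2$ for $x\ge0$, as in [Mau03], and the maximal inequality for supermartingales.

### A.2 Proof of Proposition 1

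**Overview.** Densities are taken with respect to Lebesgue measure on accounts and counting measure on discrete variables. They need not be normalized. Each step acts on densities by a positive linear map, so pointwise upper bounds propagate. Define

$$\pi(R,s)=\prod_ip(R_i,s_i),\qquad h(R,s)=\pi(R,s)\Big(1-\frac1{3D}\sum_{i,b}\psi(R_{ib})\,r_{ib}(s)\Big).$$

The bracket lies in $[2/3,4/3]$. Steps 1–4 turn $\pi$ into at most $h$, and step 5 turns $h$ back into almost $\pi$. These steps do not involve the scales.

**Lemma 3.** *Steps 1–4 map $\pi$ to a density at most $h$.*

*Proof.* Fix the chosen player $j$ and the other players' states, which do not change. Write $u_c=u_j(c,s_{-j})$. The other players' marks $\kappa,\kappa'$ in the two sweeps are independent, have the same law, and are independent of $j$'s state.

*Revise.* Averaged over her marks, the player moves to $c$ with probability $\psi(R_c)u_c/d$. Since $p(R,c)\psi(R_a)=p(R,a)\psi(R_c)$, the new density is

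$$p(R,a)+\frac1d\sum_c\big(p(R,c)\psi(R_a)u_a-p(R,a)\psi(R_c)u_c\big)=p(R,a)\Big(1-\frac1d\sum_c\psi(R_c)(u_c-u_a)\Big).$$

*Estimate.* After step 2 the density is $\sum_ap(R,a)x_c(R)=p(R,c)$. Fix $c$ and $\kappa'$, which fixes $v$. In the coordinates $(\Lambda(R_c),R_{-c})$, the density is $\exp(-\theta\sum_b\Lambda(R_b))$. In these coordinates the update translates $R_{-c}$ and adds a function of $R_{-c}$ to $\Lambda(R_c)$. It is therefore injective and preserves volume. It also preserves $\sum_b\Lambda(R_b)$, by the choice of $A$. So the new density is at most $p$.

*Shift.* The tuple $X=(R,a,c,\kappa,\kappa')$ has density $\varphi(X)=p(R,a)x_c(R)\Pr[\kappa]\Pr[\kappa']$. This is symmetric in $a,c$ and in $\kappa,\kappa'$. The map

$$\iota(X)=\big(R+w(V'-V)\mathbf 1,\;c,\;a,\;\kappa',\;\kappa\big)$$

exchanges $V$ and $V'$, so it is a volume-preserving involution. The algorithm applies $\iota$ with probability $\min\{1,\varphi(\iota X)/\varphi(X)\}$, and takes the second entry of the resulting tuple as its base action. Equal masses $\min\{\varphi(X),\varphi(\iota X)\}$ move in the two directions. Thus $\varphi$ is preserved, and so is its marginal $p$.

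Averaging over the $3n$ choices of player and move gives the result. ∎

**Lemma 4.** *Step 5, restricted to the event $\tau<\tau_{\max}$, maps $h$ to a density at most $e^{1/K}\pi$.*

*Proof.* Fix $s$, $\tau$ and an output point $R$. Let $\hat R=R-\tau r(s)$. Accounts are updated independently, and those with $b=s_i$ do not move.

For any other account put $v=\tau u_i(b,s_{-i})$ and $z=R_{ib}+\tau u_i(s)$, so that $\hat R_{ib}=z-v$. If the action was unmarked, the input was $z$. This case has weight $1-q(z)$. If it was marked, the input was the point $z^-$ with $\Lambda_H(z^-)=\Lambda_H(z)-v$, when that point exists. Since $q(z^-)\,dz^-=q(z)\,dz$, this case has weight $q(z)$.

The output density at $R$ is therefore a combination of values $h(R^\circ,s)$ with total weight at most one, where each updated coordinate of $R^\circ$ is $z$ or $z^-$. We compare each $R^\circ$ of positive weight with $\hat R$.

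If $z-v\ge-H$, then $q(z)=1$ and $R^\circ_{ib}=z^-=\hat R_{ib}$. Otherwise $z\le-H/2$. Since $z^-\le z-v\le z$, the interval between $R^\circ_{ib}$ and $\hat R_{ib}$ lies below $-H/2$, and the integral of $q$ over it is at most $v$. On this range $\psi\le4(B/H)^2q$. In both cases,

$$|\Lambda(R^\circ_{ib})-\Lambda(\hat R_{ib})|\le\delta:=4\tau_{\max}B^2/H^2.$$

By (5) and (4),

$$\Big|\ln\frac{h(R^\circ,s)}{h(\hat R,s)}\Big|\le D\theta\delta+\frac32\cdot\frac1{3D}\cdot D\cdot\frac{2\delta}B\le\frac{2\delta}B\le\frac1K.$$

It remains to average over $\tau$. Let $f(\tau)=\pi(R-\tau r(s),s)$, a bounded $C^1$ function. Because $r_{i,s_i}(s)=0$, the factors $\psi(R_{i,s_i})$ do not depend on $\tau$. Differentiating the exponential and using $B\theta=1/(3D)$ gives

$$h(R-\tau r(s),s)=f(\tau)-Bf'(\tau).$$

This expression is nonnegative, so we may extend the integral over $\tau$ to infinity. The output density is at most

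$$e^{1/K}\int_0^\infty\big(f(\tau)-Bf'(\tau)\big)\frac{e^{-\tau/B}}B\,d\tau=e^{1/K}f(0)=e^{1/K}\pi(R,s).\qquad∎$$

**Lemma 5.** *Let $\Pi(R,s,N)=\pi(R,s)\prod_{i,b}K^{\log_2(N_{ib}/N_0)}$. Step 6 maps $\Pi$ to a density at most $(1+2/K)^D\,\Pi$.*

*Proof.* Process the accounts one at a time. An account and scale $(y,2N)$ can come from itself, or from $(y-N,N)$ if $y<-3N$. In the second case $\psi(y-N)\le\psi(y)$ and $\Lambda(y)-\Lambda(y-N)\le\Lambda(y)\le B$. So $\Pi$ at the second preimage is at most $e^{\theta B}/K\le2/K$ times its value at the image. ∎

*Proof of Proposition 1.* On $[0,1]^D$ we have $\pi\ge e^{-\theta D(2B+1)}\ge e^{-1}$, so the initial density is at most $e\,\Pi$. Discard the event that some duration in the first $K$ epochs equals $\tau_{\max}$. It has probability at most $Ke^{-4\ell}\le T^{-3}$. By Lemmas 3–5, after any $k\le K$ epochs the remaining density is at most $e^{2D+2}\Pi$.

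Since $\Lambda(y)\ge\max\{y,0\}$, we have $\pi\le\exp(-\theta\max_{i,b}R_{ib})$. By the range bounds, the total $\Pi$-mass of reachable states with some account at least $y$ is at most

$$e^{-\theta y}\,(2T^2)^D\,d^n\,(1+\log_2K)^D\,K^{D\log_2K}=\exp\big(O(D\ell^2)-\theta y\big).$$

For a suitable $y=O(D\ell^2/\theta)=O(D^2\ell^2B)$, the probability of these states is at most $T^{-4}$. A union bound over $k$ completes the proof. ∎

### A.3 Proof of Proposition 2

**Overview.** Fix $i$ and $b$. Let $(R^k,s^k)$ be the accounts and base profile at the start of epoch $k$, and let $\tilde R^k$ be the accounts after its step 4. The profile held in epoch $k$ is $s^{k+1}$. In this subsection superscripts index epochs, and we reveal $\tau_k$ only at step 5.

In a sweep from $(R,s)$, player $i$'s regret against $b$ is

$$V_i(b)-V_i(s_i)-\sum_{c\text{ marked by }i}r_{ic}(s).$$

Its expectation is $g(R,s)+\phi(R,s)$, where

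$$g(R,s)=\mathbb E[V_i(b)-V_i(s_i)],\qquad \phi(R,s)=-\sum_cq(R_{ic})\,r_{ic}(s).$$

Both terms have absolute value at most $D$. If $R$ is replaced by $R'$, each changes by at most $2\sum_{j,c}|q(R_{jc})-q(R'_{jc})|$. We show that the account pays for the holds and for $g$, and that the sum of the exploration costs $\phi$ nearly telescopes.

Let $Y_k$ and $Z_k$ be the changes of $R_{ib}$ in steps 4 and 5. Put $\varepsilon=0.003$.

**Lemma 6.** *Let $N$ be the scale $N_{ib}$ at the start of epoch $k$.*

*(a) Given the history before the epoch, a rejection has probability at most $7W/B$. Also $Y_k\ge-W$, $\mathbb E|Y_k|\le2W$, and*

$$\mathbb EY_k\ge3g(R^k,s^k)-\frac{\varepsilon N}K,\qquad\mathbb E(Y_k+W)^2\le\frac{\varepsilon N^2}{K\ell}.$$

*(b) Given the history through step 4 and $\tau_k$, we have $\mathbb E|Z_k|\le2\tau_k$ and $\mathbb EZ_k\ge\tau_kr_{ib}(s^{k+1})-\varepsilon N/K$. Moreover, $Z_k$ is a constant plus a nonnegative variable with second moment at most $\varepsilon N^2/(K\ell)$.*

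*Proof.* (a) Write $R=R_i^k$, $a=s_i^k$ and $x=x(R)$. Let $\bar V$ be the expectation of the vector $V_i$. When $i$ is the chosen player, this expectation is the same in steps 1 and 3.

Consider a shift. The function $\ln(p(R,a)x_c(R))$ is Lipschitz in direction $\mathbf 1$ with constant $6/B+\theta d\le7/B$. The proposed shift has size at most $W$, so rejection has probability at most $7W/B$. The mean change is therefore at least

$$w(\langle x,\bar V\rangle-\bar V(a))-7W^2/B.$$

Consider an estimate. If $c\ne b$, the change is $-v$. If $c=b$, it is $J=(R_b\oplus_BA)-R_b\ge0$. In the latter case, with $S=\sum_{b'}\psi(R_{b'})\le d$,

$$v(1-x_b)(1-2v/B)\le A/S\le v(1-x_b),\qquad v\le W.$$

Applying (6) with $N'=4N$, and using $N\ge B$, gives

$$v(1-x_b)-6dW^2N/B^2\le x_bJ\le W.$$

Thus the mean change is at least $w(\bar V(b)-\langle x,\bar V\rangle)-6dW^2N/B^2$. Also $x_bJ^2\le W^2/x_b\le16dW^2N^2/B^2$.

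Each of these two moves by player $i$ has probability $1/(3n)$, and $w=9n$. The terms $\langle x,\bar V\rangle$ cancel, leaving

$$\mathbb EY_k\ge3(\bar V(b)-\bar V(a))-7dW^2N/B^2,\qquad\mathbb E(Y_k+W)^2\le36\,dW^2N^2/B^2.$$

The remaining claims follow from the same case analysis and (4).

(b) Let $y=\tilde R^k_{ib}$. If $b$ is the base action or $y\ge-H$, then $Z_k=\tau_kr_{ib}(s^{k+1})$ exactly. Otherwise put $v=\tau_ku_i(b,s^{k+1}_{-i})$ and $J=(y\oplus_Hv)-y$. Then

$$Z_k=J\,\mathbf 1\{b\text{ marked}\}-\tau_ku_i(s^{k+1}).$$

By (6) with $N'=5N$, we have $v-5N\tau_{\max}^2/H^2\le q(y)J\le v$ and $q(y)J^2\le25N^2\tau_{\max}^2/H^2$. Now apply (4). ∎

**Lemma 7.** *With high probability, for all $k\le K$, the regret of $i$ against $b$ in the first $k$ epochs is at most*

$$\sum_{k'\le k}\Big(\tau_{k'}r_{ib}(s^{k'+1})+3g(R^{k'},s^{k'})+3\phi(\tilde R^{k'},s^{k'+1})\Big)+O(B).$$

*Proof.* We have $\mathbb E[G\mid\tau]=\tau$ and $|G-\tau|\le1$. By (C1), at a cost of $O(D\sqrt{K\ell})$ we may replace each hold length by $\tau$ and each sweep's regret by its conditional mean.

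The three sweeps of epoch $k$ have means $g+\phi$ evaluated at $(R^k,s^k)$, $(R^k,\hat s^k)$ and $(\tilde R^k,s^{k+1})$. Here $\hat s^k=s^{k+1}$ unless a rejection occurs. Move each argument of $g$ to the adjacent epoch boundary with the same base profile. Move each argument of $\phi$ to the start of the hold of that profile. The total error is

$$O\big(D+D\cdot\#\text{rejections}+\Gamma\big),$$

where $\Gamma$ is the total variation of all the probabilities $q(R_{jc})$ over the first $K$ epochs. The term $D$ covers the first and last epochs.

By Lemma 6 and (C2), there are $O(KW/B+\ell)$ rejections. Forfeits contribute $O(D\ell)$ to $\Gamma$. Any execution of step 4 or 5 contributes at most $D$. Its conditional mean contribution is at most $4DB/H\le D/\sqrt K$, by Lemma 6 and the Lipschitz bound on $q$. So (C2) gives $\Gamma=O(D\sqrt K+D\ell)$. All these errors are $O(B)$ by (4). ∎

**Lemma 8.** *With probability $1-O(\ell T^{-5})$, for all $k\le K$,*

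$$R^{k+1}_{ib}\ge\sum_{k'\le k}\Big(\tau_{k'}r_{ib}(s^{k'+1})+3g(R^{k'},s^{k'})\Big)-N_0.$$

*Proof.* Fix a possible value $N$ of the scale. Consider the initial segment of epochs that start with $N_{ib}\le N$. Apply (C3) to the nonnegative variables of Lemma 6 in this segment, with $\sigma^2=2\varepsilon N^2/\ell$, $\eta=40\ell/N$ and $y=N/4$. The failure probability is at most $e^{-10\ell+1600\varepsilon\ell}\le T^{-5}$.

The biases in Lemma 6 total at most $2\varepsilon N\le N/4$. Hence throughout this segment the partial sums of $Y_k+Z_k$ are at least the displayed sum minus $N/2$.

Take a union bound over $N$. For a given $k$, use the value $N$ that the scale has at the start of epoch $k$. Earlier forfeits have added $N-N_0$ to the account, and the initial account is nonnegative. The claim follows. ∎

**Lemma 9.** *With probability $1-O(dT^{-5})$, all partial sums of $\phi(\tilde R^k,s^{k+1})$ over $k\le K$ are at most $O(\ell^2B)$.*

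*Proof.* Fix an action $c$ and follow the nonnegative quantity $\Phi=\Lambda_H(R_{ic})$, which starts at most $2H+1$. Let $\Delta_k$ be its change in step 5, so $|\Delta_k|\le\tau_{\max}$. Write $y=\tilde R^k_{ic}$ and $s=s^{k+1}$.

Suppose $c\ne s_i$. Since $q$ is nondecreasing and $(2/H)$-Lipschitz,

$$\Delta_k\le\mathbf 1\{c\text{ marked}\}\,\tau_ku_i(c,s_{-i})-\tau_ku_i(s)\,q(y)+\tau_k^2/H.$$

Taking expectations given the history through step 4 yields

$$-q(y)\,r_{ic}(s)\,\mathbb E\tau\le-\mathbb E_k\Delta_k+2B^2/H.\tag{7}$$

This also holds when $c=s_i$, because then $r_{ic}(s)=\Delta_k=0$.

By (C1), replacing $\mathbb E_k\Delta_k$ by $\Delta_k$ changes any partial sum by $O(H)$. Since $\Phi\ge0$, a partial sum of $-\Delta_k$ is at most $2H+1$ plus the increases of $\Phi$ in steps 4 and 6. We bound these in turn.

- Step 4 increases $\Phi$ by at most $2H+dW$. The increase has conditional mean at most $2W$, by Lemma 6 and $q\le 1$. By (C2) the total is $O(KW+H\ell)=O(H\ell)$.
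- A forfeit at scale $N$ increases $\Phi$ by at most $Nq(-3N)\le\min\{N,H^2/N\}$. The scales double, so the total is $O(H)$.

Finally, $KB^2/H\le H$. Summing (7) and dividing by $\mathbb E\tau\ge B/2$ bounds the contribution of $c$ by $O(H\ell/B)=O(\ell^2B/D^2)$. Now sum over $c$. ∎

Proposition 2 follows from Lemmas 7–9 and a union bound over $i$ and $b$.

### A.4 Proofs of Theorem 1 and Its Corollaries

*Proof of Theorem 1.* Epoch $k$ lasts at least $\tau_k$ rounds. Applying (C3) with $\sigma^2=2KB^2$, $\eta=1/(8B)$ and $y=KB/4$ gives $\sum_{k\le K}\tau_k\ge KB/4\ge T$, except with probability $e^{-K/64}\le T^{-5}$. So the first $K$ epochs cover the horizon.

Propositions 1 and 2 bound every regret by $O(D^2\ell^2B)$ at the ends of epochs. Within an epoch, regret changes by $O(\ell B)$. Substituting the value of $B$ proves the theorem. ∎

Corollary 1 follows from Theorem 1 and (1).

*Proof of Corollary 2.* In each round of a hold, each player privately *tests* a uniform action with probability $\gamma=T^{-2/3}$. Algorithm 1 does not use the observations from holds, so accounts and base actions evolve as before. With high probability only $O(nT^{1/3})$ rounds contain a test. Thus regret in self-play remains $O(\rho)$.

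For each $b$, the player sums $\big(\frac d\gamma\mathbf 1\{\text{she tests }b\}-1\big)u$ over the hold rounds, where $u$ is her observed payoff. Whatever the opponents do, this sum differs from her regret against $b$ in those rounds by a martingale. Its increments and conditional variances are at most $d/\gamma$. By Freedman's inequality, the difference stays within

$$E=O\big(\sqrt{d\ell T/\gamma}+d\ell/\gamma\big)=O(d\ell\,T^{5/6})$$

with high probability. The sweeps occupy at most $3DK=O(T^{2/3})$ rounds with high probability.

If one of her sums exceeds a sufficiently large constant multiple of $\rho+E$, the player switches permanently to Exp3.P. That algorithm has regret $O(\sqrt{dT\ell})$ against adaptive opponents with probability $1-1/T$ [ACFS02]. In self-play nobody switches, except with probability $O(1/T)$. Against any opponents, her regret up to the switch is $O(\rho+E)$. ∎

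## B Supplementary Material for Section 4

In both proofs we fix the algorithm's random seed.

### B.1 Proof of Lemma 1

Also fix all stakes and offsets. The algorithm is now a deterministic procedure that queries vertices, and we may let it see $F$ on all edges at each queried vertex. If it queries fewer than $Q$ distinct vertices, extend its sequence arbitrarily.

**Closure.** For a vertex set $S$, let $\bar S$ be the set of $v$ such that at least half of the paths $P(v,v')$ meet $S$. This set contains $S$ and is monotone in $S$. When $v,v'$ are independent and uniform, each of the $m+1$ successive vertices in the bit-correcting procedure is uniform. Markov's inequality therefore gives $|\bar S|\le2(m+1)|S|$.

**Moving the sink.** Let $z,z'\notin\bar S$. More than half of the paths from each of them avoid $S$, so two such paths have a common endpoint. This gives a walk from $z$ to $z'$ of length at most $2m$ that avoids $S$. Let $\Gamma$ be its unit flow.

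The flow of a closed walk of length $L$ is a combination of face circulations with coefficients of $\ell_1$ norm at most $L^2/2$. To see this, sort the sequence of flipped coordinates by adjacent transpositions. Each transposition changes the flow by one face circulation, and the sorted walk has zero flow.

Apply this to the closed walks $P(v,z)+\Gamma-P(v,z')$, of length at most $4m$, and average over $v$. We obtain

$$F_z+\Gamma-F_{z'}=\sum_f\gamma_f\,\partial f,\qquad\|\gamma\|_1\le8m^2.$$

The parameters $(z,\xi)$ and $(z',\xi+\gamma)$ thus give flows that differ by $\Gamma$. These flows agree on every edge incident to $S$. Translation by $\gamma$ changes the density of $\xi$ by a factor of at most $e$.

**Adaptive queries.** For a sequence $\sigma$ of $h\le Q$ distinct vertices, let $E_\sigma$ be the event that these are the first $h$ distinct queries. This event depends only on the edges incident to $S=\{\sigma_1,\dots,\sigma_{h-1}\}$. Hence $\Pr[E_\sigma\mid z]\le e\Pr[E_\sigma\mid z']$ for all $z,z'\notin\bar S$.

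At least half of all vertices lie outside $\bar S$. Averaging over $z'$ gives $\Pr[E_\sigma\mid z]\le2e\Pr[E_\sigma]$ for $z\notin\bar S$. Write $S_h$ for the random set of the first $h$ distinct queries. Summing over $\sigma$ gives

$$\Pr\big[z\in\bar S_h\setminus\bar S_{h-1}\big]\le2e\,2^{-m}\,\mathbb E\big|\bar S_h\setminus\bar S_{h-1}\big|.$$

Summing over $h\le Q$, we conclude that $\Pr[z\in S_Q]\le4e(m+1)Q\,2^{-m}\le0.11$. ∎

### B.2 Proof of Lemma 2

Fix the flow $F$, and let $S$ be the set of profiles played. Call a visited cell *single* if it contains exactly one member of $S$, and *multiple* otherwise.

**Most cells are single.** Let $X$ be uniform on $S$. Write $X_i$ for the actions of pair $i$ and $X_{-i}$ for all other actions. The chain rule for entropy gives

$$\sum_{i\le k}\mathsf H(X_i\mid X_{-i})\le\mathsf H(X)\le\log_2T\le k/5.$$

The $i$th term is at least the probability that $X$ lies in a multiple cell of pair $i$. So at most $k|S|/5$ of the $k|S|$ incidences between profiles and cells involve multiple cells. There are thus at least $4k|S|/5$ single cells and at most $k|S|/10$ multiple cells.

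**Many are ambiguous.** At the first visit to a cell, its payoff equals $1/2$ with probability $1/2$, independently of the past. List these outcomes in order of discovery, breaking ties by pair, and extend the list with independent fair coins. By Hoeffding's inequality, except with probability $\sum_{h\ge Q}e^{-h/18}=o(1)$, at least a third of the first $h$ outcomes are successes for every $h\ge Q$.

On this event, if $|S|\ge Q$, the number of ambiguous cells is at least

$$\Big(\frac4{15}-\frac1{10}\Big)k|S|\ge\frac{kQ}6.$$

Some pair then has at least $Q/6$ of them, which proves the first claim.

**Their stakes remain random.** Condition on a transcript of profiles and payoffs for which $\mathcal A$ holds, and choose such a pair. Replacing $(\zeta,\chi)$ by $(-\zeta,-\chi)$ in any ambiguous cell preserves both the prior and the transcript. The stakes of these cells are therefore independent uniform signs, even given the variables of all other cells.

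In $\sum_t\zeta_t\beta_t$, each of these stakes has a nonzero integer coefficient, because only one profile of its cell is played. By symmetry and convexity, the remaining terms cannot reduce the expected absolute value. Khintchine's inequality shows that this expectation is $\Omega(\sqrt Q)$. Inequality (3) completes the proof. ∎
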